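\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Stretched exponentials in an orthant]{On the exit time from an orthant: a classification of the stretched exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

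\begin{abstract}
Take any random walk with finitely many steps in $\ZZ^d$ and any starting point in the orthant. We prove that the probability of staying in the orthant up to time $n$ is either eventually zero, or equal to $\rho^n$ up to a polynomial factor, or equal to $\rho^n\exp(-\Theta(n^\beta))$. We then find all the exponents $\beta$ that occur. They are the rationals of $(0,1/5]$ and an explicit nowhere dense set of rationals in $(1/5,1/3]$, which contains $3/11$ but not $3/10$. The same classification holds, along residue classes, for walks with a prescribed endpoint.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\mu$ be a probability distribution with finite support in $\ZZ^d$, and let $\tau_Q$ be the first time at which the corresponding random walk leaves $Q=[0,\infty)^d$. How fast does $\PP^x(\tau_Q>n)$ decay? For uniform $\mu$, this is the problem of counting lattice walks in an orthant.

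Asymptotics of the form $c\rho^nn^{-\alpha}$ were obtained by Denisov and Wachtel \cite{DW} for centered walks, and in \cite{Du,MW,NW}, among others, for various walks with drift. The rate $\rho$ is governed by the Laplace transform $L_\mu(z)=\sum_s\mu(s)\exp\sclr zs$. Garbit and Raschel \cite{GR} showed that $\rho=\min_QL_\mu$ for $x$ deep inside $Q$, provided that no half-space $\{\sclr u\cdot\leq0\}$ with $u\in Q\setminus\{0\}$ contains all the steps. Garbit \cite{Ga} called the remaining walks \emph{badly oriented}. For these, $\liminf_n\PP^x(\tau_Q>n)^{1/n}$ may depend on $x$, and he proved that it tends to $\inf_QL_\mu$ when suitable coordinates of $x$ go to infinity.

This leaves open the behavior of a badly oriented walk from a given starting point. The form $c\rho^nn^{-\alpha}$ can then fail. To see this, let $q(l,m)$ be the probability that a simple random walk started at $0$ stays in $\{0,\dots,m\}$ for $l$ steps. Comparing the constant function with the eigenfunction $i\mapsto\sin\frac{\pi(i+1)}{m+2}$ gives
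\begin{equation}\label{eq:strip}
\frac2{m+2}\cos^l\frac\pi{m+2}\leq q(l,m)\leq\cos^l\frac\pi{m+2}\leq\exp\Big(-\frac{\pi^2l}{2(m+2)^2}\Big).
\end{equation}

\begin{example}\label{ex:third}
In $\ZZ^6$, let $x=\be_1$ and let $\mu$ be uniform on the seven steps
$$\pm(\be_2-\be_1)+\be_5,\qquad \be_3-\be_1,\qquad \pm(\be_4-\be_3)\pm(\be_5-\be_6).$$
The first four coordinates hold a single token, whose position decides which steps are allowed. The walk raises its fifth coordinate to an even value $m$, takes the step $\be_3-\be_1$, and then moves in an interval of length $m$. Hence
$$7^n\,\PP^x(\tau_Q>n)=1+\sum_{m<n,\ m\text{ even}}2^{n-m-1}q(n-m-1,m).$$
By \eqref{eq:strip} we have to minimize $m\log2+\pi^2n/(2m^2)$, and we find
$$\PP^x(\tau_Q>n)=(2/7)^n\exp\big(-\tfrac32(\pi\log2)^{2/3}n^{1/3}+O(\log n)\big).$$
\end{example}

The balance that produces $n^{1/3}$ is familiar from the work of Donsker and Varadhan \cite{DV}, and the same exponent appears in other counting problems \cite{EFW}. We show here that, for all step sets and all starting points, stretched exponentials are the only corrections that are not polynomially bounded, and we list their exponents.

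\subsection{Reduction}
A finite step set in an orthant is known in computer science as a vector addition system. We shall use the structure theorem for these systems, which cuts every walk into a bounded number of phases. Example~\ref{ex:third} has two such phases.

Let $\cS\subset\ZZ^d$ be finite, with weights $w(s)>0$. The weight of a walk is the product of the weights of its steps. A \emph{pattern} is an element of $(\NN\cup\{*\})^d$, where $*+z=*$ for $z\in\ZZ$. A vector or a pattern \emph{matches} the pattern $b$ if it agrees with $b$ wherever $b$ has no star. For $x\in\NN^d$ and a pattern $y$, let $Z_n(x,y)$ be the total weight of the $n$-step walks that start at $x$, stay in $Q$ and end at a point matching $y$. For $w=\mu$ and $y=(*,\dots,*)$ this is $\PP^x(\tau_Q>n)$.

Our graphs are finite and directed. An edge $e$ goes from $e^-$ to $e^+$ and carries a step $s(e)$, of weight $w(e)$. For a real function $f$ on the edges we write
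$$f(v)=\sum_{e^-=v}f(e),\qquad |f|=\sum_ef(e),\qquad \Delta f=\sum_ef(e)s(e).$$
We call $f$ a \emph{flow from $o$ to $o'$} if $f(v)-\sum_{e^+=v}f(e)=\mathbf 1_{v=o}-\mathbf 1_{v=o'}$ for all $v$, and a \emph{circulation} if these differences vanish. No sign is imposed on $f$. The \emph{edge vector} $[\omega]$ of a path $\omega$ counts its passages through each edge, and $\Delta\omega=\Delta[\omega]$.

\begin{definition}\label{def:chain}
A \emph{chain} from $x$ to $y$ consists of steps $s_1,\dots,s_k\in\cS$ and, for $0\leq j\leq k$, of
\begin{itemize}
\item a strongly connected graph $G_j$ whose vertices are patterns and whose edges are triples $(v,s,v+s)$ with $s\in\cS$;
\item two vertices $o_j,o_j'$ of $G_j$, and two patterns $b_j,b_j'$ that match $o_j$ and $o_j'$ respectively.
\end{itemize}
We require that $b_0=x$ and that $b_k'$ match $y$.
\end{definition}

All vertices of $G_j$ have the same set $F_j$ of starred coordinates. Let $E$ be the disjoint union of the edge sets $E_j$. For $g=(g_0,\dots,g_k)\in\RR^E$ put
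$$u_j(g)=\sum_{l<j}\Delta g_l,\qquad c_j(g)=x+s_1+\dots+s_j+u_j(g),\qquad c_j'(g)=c_j(g)+\Delta g_j.$$
A vector $g\in\ZZ^E$ is \emph{consistent} if, for all $j$, $g_j$ is a flow from $o_j$ to $o_j'$, $c_j(g)$ matches $b_j$, and $c_j'(g)$ matches $b_j'$. A \emph{route} is a tuple $\omega=(\omega_0,\dots,\omega_k)$, where $\omega_j$ is a path from $o_j$ to $o_j'$ in $G_j$. Its \emph{walk} starts at $x$ and follows the steps of $\omega_0s_1\omega_1\cdots s_k\omega_k$. A route is \emph{accepted} if its edge vector is consistent and its walk stays in $Q$.

\begin{definition}\label{def:perfect}
A chain is \emph{perfect} if the following conditions hold.
\begin{itemize}
\item[(P1)] There is a consistent vector $g^0$.
\item[(P2)] There is an integer circulation $h$, positive on every edge, such that for all $j$ the vector $u_j(h)$ is positive at the stars of $b_j$ and zero elsewhere, and $u_{j+1}(h)$ is positive at the stars of $b_j'$ and zero elsewhere.
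\item[(P3)] Each $G_j$ has closed paths $\pi_j$ at $o_j$ and $\pi_j'$ at $o_j'$ as follows. When $\pi_j$ is run from $b_j$, every coordinate of $F_j$ that is not starred in $b_j$ stays non-negative and ends strictly above its initial value. The same holds, with $b_j'$ in place of $b_j$, when $\pi_j'$ is run backwards from $b_j'$.
\end{itemize}
\end{definition}

\begin{theorem}[Mayr \cite{Ma}, Kosaraju \cite{Ko}, Lambert \cite{La}]\label{thm:klm}
Given $\cS$, $x$ and $y$, one can compute finitely many perfect chains from $x$ to $y$ such that the walks in $Q$ from $x$ to a point matching $y$ are exactly the walks of their accepted routes.
\end{theorem}

This is the formulation of Leroux \cite[Section 3]{Le}, where (P1) and (P2) form the large solution condition and (P3) the two loop conditions. The statement there has $y\in\NN^d$, but the algorithm decomposes any chain. For a pattern $y$, one starts it from the chain with the single vertex $(*,\dots,*)$, one loop for each step, $b_0=x$ and $b_0'=y$.

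\subsection{Main results}
Let $\rho>0$ and $0\leq\beta<1$. We say that a sequence $(Z_n)$ has \emph{type $(\rho,\beta)$} along an infinite set of integers if there are $c,C>0$ such that, for all large $n$ in this set,
\begin{align*}
n^{-C}&\leq\rho^{-n}Z_n\leq n^C&&\text{if }\beta=0,\\
\exp(-Cn^\beta)&\leq\rho^{-n}Z_n\leq\exp(-cn^\beta)&&\text{if }\beta>0.
\end{align*}

\begin{theorem}\label{thm:main}
For all $\cS$, $w$, $x$ and $y$, there is $p\geq1$ such that, along each residue class modulo $p$, the sequence $Z_n(x,y)$ is eventually zero or has a type $(\rho,\beta)$. The exponent $\beta$ is a rational number in $[0,1/3]$, and $\rho$ is algebraic over the field generated by the weights. For $y=(*,\dots,*)$ one can take $p=1$. If the weights are algebraic, then $p$ and the behavior along each class can be computed.
\end{theorem}

In particular $\lim_n\PP^x(\tau_Q>n)^{1/n}$ exists for every $x\in\NN^d$, and corrections such as $\exp(-\log^2n)$ or $\exp(-\sqrt n)$ are impossible. The conclusion extends to the exit time from any polyhedron $\{z:Az+b\geq0\}$ with integer data, since $z\mapsto Az+b$ turns it into an exit time from an orthant.

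To describe the exponents, define a map $T$ from $[1,\infty)$ to itself by
$$T\lambda=\begin{cases}2\lambda-1&\text{if }\lambda<3,\\(\lambda-1)/2&\text{if }\lambda\geq3.\end{cases}$$

\begin{theorem}\label{thm:spectrum}
Let $0<\beta<1$ and $\gamma=1/\beta$. The following are equivalent.
\begin{itemize}
\item[(i)] Some sequence $Z_n(x,y)$ has a type $(\rho,\beta)$ along some residue class.
\item[(ii)] The number $\gamma$ is rational, $\gamma\geq3$, and $T^m\gamma\leq\gamma$ for all $m\geq1$.
\item[(iii)] For some $d$, some $x\in\NN^d$ and the uniform distribution on some subset of $\{-1,0,1\}^d$, the sequence $\PP^x(\tau_Q>n)$ has a type $(\rho,\beta)$.
\end{itemize}
\end{theorem}

\begin{example}
If $\gamma\geq5$, then $T$ maps $[1,\gamma]$ into itself. So every rational $\beta\in(0,1/5]$ occurs.
\end{example}

\begin{example}
The orbits
$$4\to\tfrac32\to2\to3\to1\to1\qquad\text{and}\qquad\tfrac{10}3\to\tfrac76\to\tfrac43\to\tfrac53\to\tfrac73\to\tfrac{11}3\to\tfrac43$$
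show that $1/3$, $1/4$ and $3/11$ occur, whereas $3/10$ occurs in no dimension.
\end{example}

\begin{example}\label{ex:binary}
Let $\gamma=3+2\xi$ with $0<\xi<1$. Then $T\gamma=1+\xi$, and the next iterates are $1+2\xi,1+4\xi,\dots$ until the orbit is back in $[3,5)$. The first return map thus erases the binary digits of $\xi$ up to and including the first $1$. For rational $\xi$, condition (ii) says that no tail following a digit $1$ exceeds $\xi$. It holds for $\xi=2^{-m}$. It fails whenever a given prefix is followed by a $0$ and a long enough block of $1$'s. So the exponents in $(1/5,1/3]$ form an infinite, nowhere dense set.

Every orbit reaches $1$ or $[3,5)$, so this description also shows that rational numbers have finite orbits.
\end{example}

We do not determine the power of $n$ when $\beta=0$, nor the constant in front of $n^\beta$. Unlike \cite{Ga}, we only treat lattice distributions with finite support. The algorithm in Theorem~\ref{thm:main} cannot be primitive recursive. Indeed, once the zero step is added, $Z_n(x,y)$ is eventually zero exactly when $y$ cannot be reached from $x$, and no primitive recursive algorithm decides this \cite{CO,Le2}.

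The eventual periodicity of $\{n:Z_n(x,y)>0\}$ is due to Hauschildt and Jantzen \cite{HJ}, and qualitative properties of the set of walks were derived from Theorem~\ref{thm:klm} in \cite{CHZ}. The closest analogue of Theorem~\ref{thm:spectrum} that we know is the theorem of Banderier and Drmota \cite{BD} on the dyadic critical exponents of positive algebraic systems.

Section~\ref{sec:main} proves Theorem~\ref{thm:main} from two estimates for a single strongly connected graph, which are established in Section~\ref{sec:block}. Theorem~\ref{thm:spectrum} is proved in Section~\ref{sec:spectrum}. The Appendix contains a pumping lemma.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Outline and conventions}
We tilt the weights of a perfect chain so that each graph carries a Markov chain. Compared with $\rho^n$, a walk can then lose weight in three ways. It pays linearly for the time spent in unfavorable phases and for the values of certain coordinates at the end of each phase. It pays $D^2/t$ for deviating by $D$ from the mean during a phase of duration $t$. Finally, it pays $t/W^2$ if a conservation law confines it to a width $W$ during that phase. We prove that the best compromise between these costs gives the true loss, up to a constant factor and a term $O(\log n)$. This compromise is a semialgebraic function of $n$, so it grows like a rational power.

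As in \cite{GR,Ga}, the lower bound first moves the walk away from the boundary and then keeps it in a narrow region. The first task is done here by Lambert's pumping argument. The second is a small deviation estimate in the spirit of Mogul'skii \cite{Mo}.

We use three standard facts of real algebraic geometry \cite{BPR,vdD}. First-order formulas over the reals define semialgebraic sets, effectively so if their coefficients are algebraic (Tarski--Seidenberg). A semialgebraic family of non-empty sets has a semialgebraic selection. A semialgebraic function of one variable has a Puiseux expansion at $+\infty$.

We also use Euler's lemma: in a strongly connected graph, an integer flow from $o$ to $o'$ that is positive on every edge is the edge vector of a path from $o$ to $o'$. In particular, the edge vectors of the closed paths at a given vertex span the space of circulations.

Throughout, $\|\cdot\|$ is the maximum norm, inequalities between vectors are coordinatewise, and $c,C$ are positive constants that may change from line to line.

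\subsection{Cram\'er's transformation for a chain}\label{subsec:tilt}
Until Section~\ref{subsec:end}, we fix a perfect chain with $E\neq\emptyset$. By (P2), the set $I_j$ of coordinates at which $u_j(h)>0$ is the set of stars of $b_j$ (if $j\leq k$) and of $b'_{j-1}$ (if $j\geq1$). By (P2) and (P3), after replacing $h$ by a multiple we may assume that
\begin{equation}\label{eq:h}
\begin{gathered}
h_j-[\pi_j]-[\pi_j']\geq1\ \text{ on }E_j,\\
u_j(h)+\Delta\pi_j\geq1\ \text{ and }\ u_{j+1}(h)-\Delta\pi_j'\geq1\ \text{ on }F_j.
\end{gathered}
\end{equation}
Let $\cE$ be the space of circulations $f\in\RR^E$ such that $u_j(f)$ vanishes outside $I_j$ for $0\leq j\leq k+1$, and put
$$\Lambda=\cE\cap\ZZ^E,\qquad \cC=\{f\in\cE:\ f\geq0\text{ and }u_j(f)\geq0\text{ for all }j\}.$$
Then $h\in\Lambda\cap\cC$, and the set of consistent vectors is $g^0+\Lambda$. Define the period $p_0\geq1$ of the chain by $\{|f|:f\in\Lambda\}=p_0\ZZ$. The walks of accepted routes have lengths
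\begin{equation}\label{eq:class}
n\equiv k+|g^0|\pmod{p_0}.
\end{equation}

Let $\phi$ be a real function on the disjoint union of the vertex sets, and let $\eta_1,\dots,\eta_{k+1}\in\RR^d$ satisfy $\eta_j\geq0$ on $I_j$. For $e\in E_j$ set
$$\tilde w(e)=w(e)\exp\big(\phi(e^+)-\phi(e^-)+\sclr{\eta_{j+1}+\dots+\eta_{k+1}}{s(e)}\big),$$
and let $L_v=\sum_{e^-=v}\tilde w(e)$. The numbers $P(e)=\tilde w(e)/L_{e^-}$ are positive transition probabilities on each graph. Define
\begin{equation}\label{eq:rho}
\rho=\inf_{\phi,\eta}\ \max_vL_v.
\end{equation}
For a single vertex carrying all the steps, and a free endpoint, this is the formula $\inf_QL_\mu$ of \cite{GR,Ga}. We also put
\begin{gather*}
\ell(f)=\sum_ef(e)\log\frac{\rho P(e)}{w(e)},\qquad Df(e)=f(e)-f(e^-)P(e),\\
\KL(f)=\sum_ef(e)\log\frac{f(e)}{f(e^-)P(e)}\quad(f\geq0).
\end{gather*}
Pinsker's inequality and the $\chi^2$ bound for relative entropy, applied at each vertex, give
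\begin{equation}\label{eq:pinsker}
\frac{\|Df\|^2}{2|f|}\leq\KL(f)\leq\sum_e\frac{Df(e)^2}{f(e^-)P(e)},
\end{equation}
with the convention $0/0=0$.

\begin{lemma}\label{lem:tilt}
The infimum \eqref{eq:rho} is positive and attained. For a minimizer $(\phi,\eta)$, we have $\ell\geq0$ on $\cC$, and there is $f^*\in\cC$ with $|f^*|=1$, $\ell(f^*)=0$ and $Df^*=0$.
\end{lemma}

\begin{proof}
The function $H(f)=\sum_ef(e)\log\big(w(e)f(e^-)/f(e)\big)$ is continuous and concave on the simplex $\{f\geq0,\ |f|=1\}$. Let $f^*$ maximize it under the linear constraints that define $\cC$. With multipliers $\phi$ for the conservation of flow and $\eta_j$ for the constraints on $u_j$, the Lagrangian is
$$\sum_ef(e)\log\frac{\tilde w(e)f(e^-)}{f(e)}=\sum_ef(e)\log L_{e^-}-\KL(f).$$
Its maximum over the simplex is $\log\max_vL_v$. The feasible point $h/|h|$ lies in the relative interior of the simplex, so strong duality holds and the dual optimum is attained \cite[Theorem 28.2]{Ro}. Thus \eqref{eq:rho} is a minimum and $\log\rho=H(f^*)$.

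For $f\in\cE$ we have
\begin{equation}\label{eq:ell}
\ell(f)=\sum_ef(e)\log\frac\rho{L_{e^-}}+\sum_{j=1}^{k+1}\sum_{i\in I_j}(\eta_j)_i\,u_j(f)_i,
\end{equation}
and every term is non-negative on $\cC$. Finally $\ell(f^*)+\KL(f^*)=\log\rho-H(f^*)=0$. So both terms vanish, and $Df^*=0$ by \eqref{eq:pinsker}.
\end{proof}

In the variables $\exp\phi(v)$ and $\exp(\eta_j)_i$, the problem \eqref{eq:rho} is semialgebraic. By Tarski--Seidenberg, $\rho$ is algebraic over the field generated by the weights, and some minimizer has all these variables algebraic over that field. We fix such a minimizer.

Write $P(\sigma)$ for the product of the $P(e)$ along a path $\sigma$. By the definition of $\ell$, the walk of a route $\omega$ with edge vector $g$ has weight
\begin{equation}\label{eq:cramer}
w(s_1)\cdots w(s_k)\ \rho^{|g|}\exp(-\ell(g))\prod_jP(\omega_j).
\end{equation}

\subsection{The cost function}
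The next definition singles out the conservation laws of a phase. They play the part of the directions that define the reduced support in \cite{Ga}.

\begin{definition}
Let $G$ be a strongly connected graph. A coordinate $i$ is \emph{moving} if $(\Delta\sigma)_i\neq0$ for some closed path $\sigma$. Consider the vectors $a\in Q$ with $\sum_ia_i=1$ that are supported on the moving coordinates and satisfy $\sclr a{\Delta\sigma}=0$ for all closed paths $\sigma$. They form a polytope, possibly empty, whose vertices are the \emph{traps} of $G$.
\end{definition}

Let $\mathcal A_j$ be the finite set of traps of $G_j$. The moving coordinates of $G_j$ lie in $F_j$, so \eqref{eq:h} gives
\begin{equation}\label{eq:trap}
\sclr a{u_j(h)}=\sclr a{u_j(h)+\Delta\pi_j}\geq1\qquad(a\in\mathcal A_j).
\end{equation}
For $f\in\cC$ and $t>0$ define
\begin{gather*}
\Psi(f)=\ell(f)+\sum_j\frac{\|Df_j\|^2}{1+|f_j|}+\sum_j\sum_{a\in\mathcal A_j}\frac{|f_j|}{(1+\sclr a{u_j(f)})^2},\\
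\Phi(t)=\min\{\Psi(f):f\in\cC,\ |f|=t\}.
\end{gather*}
Graphs without edges contribute nothing to these sums.

\begin{lemma}\label{lem:beta}
There is a rational $\beta\in[0,1/3]$ such that $1+\Phi(t)\asymp t^\beta$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The function $1+\Phi$ is semialgebraic and at least $1$, so its Puiseux expansion provides a rational $\beta\geq0$. Take $N=t^{1/3}$ and $f=(t-N|h|)f^*+Nh$. Then $\ell(f)=N\ell(h)$, $Df=NDh$ and $|f_j|\geq N|h_j|$. Moreover $\sclr a{u_j(f)}\geq N$ by \eqref{eq:trap}. Hence $\Psi(f)=O(N+t/N^2)=O(t^{1/3})$.
\end{proof}

Let $Y_n$ be the total weight of the distinct $n$-step walks of accepted routes. The next two subsections prove the following.

\begin{proposition}\label{prop:chain}
Along the class \eqref{eq:class}, the sequence $(Y_n)$ has type $(\rho,\beta)$.
\end{proposition}

\subsection{The upper bound}
Let $g$ be the edge vector of an accepted route with $|g|=n-k$. There are at most $(n+1)^{\#E}$ such vectors. Since $g\geq0$ and all $c_j(g),c'_j(g)$ lie in $Q$, there is an integer $M$, independent of $g$ and $n$, such that
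$$f=g-g^0+Mh$$
belongs to $\cC$ and satisfies $f\geq g$. The differences $f-g$ and $u_j(f)-c_j(g)$ do not depend on $g$.

Let $P_j$ be the sum of $P(\sigma)$ over the paths $\sigma$ from $o_j$ with $[\sigma]=g_j$ whose steps, applied to $c_j(g)$, stay in $Q$. The probability of such a path under the transition probabilities $g(e)/g(e^-)$ is $P(\sigma)\exp\KL(g_j)$, and these probabilities add up to at most $1$. By \eqref{eq:pinsker},
$$P_j\leq\exp(-\KL(g_j))\leq C\exp\Big(-c\,\frac{\|Df_j\|^2}{1+|f_j|}\Big).$$
For each $a\in\mathcal A_j$, Proposition~\ref{prop:confine} below, applied with $u=c_j(g)$, gives
$$P_j\leq C\exp\Big(-c\,\frac{|f_j|}{(1+\sclr a{u_j(f)})^2}\Big).$$
We take the geometric mean of these $1+\#\mathcal A_j$ bounds and insert it in \eqref{eq:cramer}. As $\ell(g)=\ell(f)+O(1)$ and $\ell(f)\geq0$, the accepted routes with edge vector $g$ have total weight at most $C\rho^n\exp(-c\Psi(f))$. Since $|f|=n+O(1)$, Lemma~\ref{lem:beta} yields
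\begin{equation}\label{eq:upper}
Y_n\leq n^C\rho^n\exp(-cn^\beta)\qquad\text{for large }n.
\end{equation}

\subsection{The lower bound}
We first construct routes that are allowed to leave $Q$ by a small amount.

\begin{lemma}\label{lem:almost}
There is $C_1$ with the following property. Let $m\equiv|g^0|\pmod{p_0}$ be large and let $K=\Phi(m)+\log m$. Then there is a consistent $g$, with $|g|=m$ and all $c_j(g),c_j'(g)$ in $Q$, such that the routes with edge vector $g$ whose walk has all coordinates $\geq-C_1K$ have total weight at least $\rho^m\exp(-C_1K)$.
\end{lemma}

\begin{proof}
Let $A\geq1$ be a constant, chosen below. Take a minimizer for $\Phi(m)$ and multiply it by $1-AK|h|/m$. By Lemma~\ref{lem:beta} this factor lies in $[1/2,1]$ for large $m$, so the cost at most doubles. We obtain $f\in\cC$ with
$$\Psi(f)\leq2K,\qquad|f+AKh|=m.$$
Choose a consistent $g^1$ with $|g^1|=m$. The vector $f+AKh-(g^1-g^0)-|g^0|h/|h|$ lies in the rational subspace $\{\chi\in\cE:|\chi|=0\}$, so it is within bounded distance of an integer point of that subspace. Adding this point to $g^1$ gives a consistent $g$ with
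\begin{equation}\label{eq:round}
|g|=m,\qquad\|g-f-AKh\|\leq C,
\end{equation}
where $C$ does not depend on $A$. In particular $c_j(g)=u_j(f)+AKu_j(h)+O(1)$. This vector is positive on $I_j$ for large $m$ and agrees with $b_j$ elsewhere, so it lies in $Q$. The same holds for $c_j'(g)$.

Apply Proposition~\ref{prop:tube} below to $G_j$, $o_j$, $f_j$, $u_j(f)$ and $2K$. It gives a set $\Omega_j$ of closed paths at $o_j$, none of which is a prefix of another, with $\sum_{\sigma\in\Omega_j}P(\sigma)\geq\exp(-CK)$. Each $\sigma\in\Omega_j$ satisfies $\|[\sigma]-f_j\|\leq CK$, and $u_j(f)+\Delta\sigma'\geq-CK$ for all prefixes $\sigma'$ of $\sigma$. (If $E_j$ is empty, $\Omega_j$ consists of the empty path.) Again $C$ does not depend on $A$.

We now fix $A$ so large that, by \eqref{eq:round}, the flow $g_j-[\sigma]$ is positive on $E_j$ for all $j$ and all $\sigma\in\Omega_j$. By Euler's lemma it is the edge vector of a path from $o_j$ to $o_j'$, of length $O(K)$. We append one such path to $\sigma$ and call the result $\omega_j$. Distinct $\sigma$ give distinct $\omega_j$, and $P(\omega_j)\geq P(\sigma)\exp(-CK)$.

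The resulting routes have edge vector $g$. Their walks have all coordinates $\geq-CK$, because $c_j(g)\geq u_j(f)-C$. Since $\ell(g)=\ell(f)+O(K)=O(K)$, formula \eqref{eq:cramer} gives the bound on their total weight.
\end{proof}

Let $n$ be large and in the class \eqref{eq:class}. Put
$$M=\lceil C_2(n^\beta+\log n)\rceil,\qquad m=n-k-M|h|.$$
Then $m\sim n$ and $m\equiv|g^0|\pmod{p_0}$. If $C_2$ is large enough, then $M\geq C_1(\Phi(m)+\log m)$. Lemma~\ref{lem:pump} in the Appendix turns each route of Lemma~\ref{lem:almost} into an accepted route, by adding $M|h|$ steps that do not depend on the route. The new walks have length $n$. They are distinct, because the lengths $|g_j|$ are fixed and a path in $G_j$ is determined by its origin and its steps. Therefore
$$Y_n\geq\rho^n\exp\big(-C(n^\beta+\log n)\big).$$
Together with \eqref{eq:upper}, this proves Proposition~\ref{prop:chain}.

\subsection{End of the proof}\label{subsec:end}
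Take the chains of Theorem~\ref{thm:klm}. A chain without edges has only one route and can be ignored. For large $n$, the number $Z_n(x,y)$ lies between the maximum and the sum of the $Y_n$ over the other chains. Let $p$ be a common multiple of their periods and fix a class modulo $p$. If no chain satisfies \eqref{eq:class} on this class, then $Z_n(x,y)$ is eventually zero there. Otherwise, among the chains that do, keep those with the largest $\rho$, and among these choose one with the smallest $\beta$. By Proposition~\ref{prop:chain}, $Z_n(x,y)$ has the type of this chain.

For $y=(*,\dots,*)$ we have $Z_{n+1}(x,y)\leq CZ_n(x,y)$. Every large $n$ lies between two consecutive elements of any given class, so all classes behave alike.

Suppose finally that the weights are algebraic. The classes \eqref{eq:class} are found by integer linear algebra, and $\rho$, $P$ and the signs of the coefficients in \eqref{eq:ell} by Tarski--Seidenberg. Replacing the positive coefficients in \eqref{eq:ell} by $1$ changes $\Phi$ by a bounded factor. After this change, for each rational $b$, the assertion $1+\Phi(t)\asymp t^b$ is a first-order sentence with algebraic coefficients. We test the rationals in turn until it holds. This completes the proof of Theorem~\ref{thm:main}.\qed

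\section{The strongly connected case}\label{sec:block}

In this section $G$ is a strongly connected graph with at least one edge, $o$ is a vertex, and $P$ is a family of positive transition probabilities on $G$. Constants depend only on these data. The first proposition shows that traps have a cost.

\begin{proposition}\label{prop:confine}
Let $a$ be a trap and $u\in Q$. The probability that the first $t$ steps of the Markov chain started at $o$, applied to $u$, stay in $Q$ is at most $C\exp\big(-ct/(1+\sclr au)^2\big)$.
\end{proposition}

The second shows that the boundary of $Q$ has no other cost, apart from a polynomial factor.

\begin{proposition}\label{prop:tube}
Let $f\geq0$ be a circulation, let $u$ and $u+\Delta f$ belong to $Q$, and let $K\geq1$. Assume that, for every trap $a$,
$$|f|\leq K(1+\sclr au)^2,$$
and that $\|Df\|^2\leq K(1+|f|)$ and $\log(1+|f|)\leq K$. Then there is a set $\Omega$ of closed paths at $o$, none of which is a prefix of another, such that:
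\begin{itemize}
\item[(a)] $\|[\sigma]-f\|\leq CK$ for all $\sigma\in\Omega$;
\item[(b)] $u+\Delta\sigma'\geq-CK$ for every prefix $\sigma'$ of a path of $\Omega$;
\item[(c)] $\sum_{\sigma\in\Omega}P(\sigma)\geq\exp(-CK)$.
\end{itemize}
\end{proposition}

Both proofs cut the Markov chain into excursions from $o$. Their edge vectors $X_1,X_2,\dots$ are independent and identically distributed, have exponential tails and satisfy $X_i(o)=1$. Their possible values span the space of circulations. We also note that any path can be closed by adding a bounded number of edges. Hence $\sclr a{\Delta\sigma}$ for a trap $a$, and $(\Delta\sigma)_i$ for a non-moving coordinate $i$, are bounded over all paths $\sigma$.

\subsection{Proof of Proposition~\ref{prop:confine}}
Choose $i$ with $a_i>0$. As long as the walk stays in $Q$, the last remark shows that its $i$th coordinate stays in $[0,W]$, where $W=C(1+\sclr au)\geq1$.

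Since $i$ is moving, the variables $(\Delta X_l)_i$ are not almost surely zero. Hence there is a constant $B$ such that a sum of $\lceil BW^2\rceil$ of them lies in $[-W,W]$ with probability at most $1/2$. This is clear if they are deterministic, and follows from the central limit theorem otherwise.

For a small constant $c_1$, the first $t$ steps contain $\lfloor c_1t\rfloor$ complete excursions, except with probability at most $\exp(-ct)$. We split these excursions into groups of $\lceil BW^2\rceil$. The probability to be estimated is then at most
$$\exp(-ct)+2^{-\lfloor c_1t/\lceil BW^2\rceil\rfloor}\leq C\exp(-ct/W^2).\qed$$

\subsection{Keeping the walk away from the boundary}
The first lemma says that only traps can prevent the walk from gaining room at a proportional price.

\begin{lemma}\label{lem:room}
There is $C_3$ with the following property. If $z\in Q$, $r\geq0$, and $r\leq\sclr az$ for every trap $a$, then some circulation $\chi$ satisfies $\|\chi\|\leq C_3r$ and $(z+\Delta\chi)_i\geq r$ for all moving coordinates $i$.
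\end{lemma}

\begin{proof}
On the space of circulations, consider the system $(\Delta\chi)_i\geq r-z_i$, where $i$ ranges over the moving coordinates. Suppose it has no solution. By Farkas' lemma, some $a$ in the polytope spanned by the traps satisfies $\sum_ia_i(r-z_i)>0$, that is, $r>\sclr az$. This is excluded.

By Hoffman's theorem \cite{Ho}, the distance from a point to the solution set of a feasible system of linear inequalities is at most a constant times the largest violation at that point, and the constant depends only on the left-hand sides. At $\chi=0$ the violations are at most $r$.
\end{proof}

The second lemma steers the walk over one diffusive time scale.

\begin{lemma}\label{lem:steer}
Given $\kappa,B,\varepsilon>0$, there are $r_*\geq1$ and $c_2>0$ with the following property. Run the Markov chain from $o$ with any transition probabilities $\tilde P\geq\kappa$, and let $\bar X$ be the mean of $X_1$. Let $r\geq r_*$, and let $\chi$ be a circulation with $\|\chi-r^2\bar X\|\leq Br$. Let $\sigma$ be the path formed by the first $\lfloor\chi(o)\rfloor$ excursions. Then, with probability at least $c_2$, we have $\|[\sigma]-\chi\|\leq\varepsilon r$ and the edge vector of every prefix of $\sigma$ is within $\varepsilon r$ of the segment $[0,\chi]$.
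\end{lemma}

\begin{proof}
Otherwise there is a sequence of data $(r,\tilde P,\chi)$ with $r\to\infty$ along which this probability tends to $0$. Let $V$ be the space of circulations $g$ with $g(o)=0$. Since $\bar X(o)=1$, we have $\nu:=\lfloor\chi(o)\rfloor=r^2+O(r)$, and $(\chi-\chi(o)\bar X)/r$ is a bounded sequence in $V$. After extraction it converges to some $v\in V$, and $\tilde P$ converges as well.

The variables $X_i-\bar X$ take values in $V$ and have uniformly exponential tails, so their covariance converges. The limit is non-degenerate on $V$, because the possible values of $X_1$ span the circulations. By the functional central limit theorem for triangular arrays, the process
$$\frac1r\sum_{i\leq\nu t}(X_i-\bar X),\qquad0\leq t\leq1,$$
converges in law to a non-degenerate Brownian motion in $V$. With positive probability this Brownian motion stays at distance less than $\varepsilon/4$ from $t\mapsto tv$. Hence, with probability eventually bounded away from $0$,
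$$\Big\|X_1+\dots+X_i-\frac i\nu\chi\Big\|\leq\frac{\varepsilon r}2\qquad(0\leq i\leq\nu).$$
The edge vector of any prefix lies coordinatewise between two consecutive partial sums, and $\chi/\nu$ is bounded. So the event of the lemma holds for large $r$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tube}}
Let $B_0$ be a large constant. If $|f|\leq B_0K$, we let $\Omega$ consist of the empty path. Assume from now on that $|f|>B_0K$.

We then have $\|D(f/|f|)\|^2\leq2/B_0$. The only non-negative circulation of mass $1$ annihilated by $D$ is the stationary flow of $P$, which is positive on every edge. By compactness there is $\kappa>0$, the same for all large $B_0$, such that $f(e)\geq\kappa|f|$ for all $e$. Put $\tilde P(e)=f(e)/f(e^-)\geq\kappa$. The numbers $f(v)$ form an invariant measure for $\tilde P$, so the mean excursion under $\tilde P$ is
$$\bar X=f/N,\qquad\text{where }N=f(o).$$
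Choose $\varepsilon\in(0,1]$ such that $3\varepsilon\|\Delta g\|\leq\|g\|$ for all $g$. Take $r_*$ and $c_2$ from Lemma~\ref{lem:steer} with $B=3C_3+2$. Put $R=\frac12\sqrt{|f|/K}$, and fix $B_0$ so large that $\min(R^2,N)\geq8r_*^2$. Then $\sclr au\geq2R-1\geq R$ for every trap $a$.

\subsubsection*{Time scales}
There are $r_1,\dots,r_J\in[r_*,R]$ such that
$$r_1=r_J=r_*,\qquad\tfrac12\leq r_l/r_{l-1}\leq2,\qquad r_1^2+\dots+r_J^2=N,\qquad J\leq CK.$$
Indeed, let $U$ be the largest number of the form $2^ir_*^2$, $i\geq0$, that is at most $\min(R^2,N)/8$. Let the $r_l^2$ double from $r_*^2$ to $U$ at the beginning, and halve from $U$ to $r_*^2$ at the end. This uses less than $N/2$, and we cut the remainder into equal pieces of size in $[U,2U]$. The number of pieces is at most $C(1+\log N+N/R^2)$. This is $O(K)$, because $N\leq|f|=4KR^2$ and $\log(1+|f|)\leq K$.

\subsubsection*{Targets}
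For $1\leq l\leq J$, the point $z_l=u+(r_1^2+\dots+r_l^2)\Delta\bar X$ lies on the segment $[u,u+\Delta f]\subset Q$. It satisfies $\sclr a{z_l}=\sclr au\geq r_l$ for every trap $a$. Let $\chi_l$ be given by Lemma~\ref{lem:room} for $z_l$ and $r_l$, and set
$$\zeta_0=0,\qquad\zeta_l=(r_1^2+\dots+r_l^2)\bar X+\chi_l.$$
Thus $u+\Delta\zeta_l\geq r_l$ on the moving coordinates, and $\|\zeta_J-f\|\leq C_3r_*$.

\subsubsection*{Steering}
We run the chain with $\tilde P$ in $J$ stages. Let $g^{(l)}$ be the edge vector of the path at the end of stage $l$, with $g^{(0)}=0$, and put $r_0=r_*$. If $\|g^{(l-1)}-\zeta_{l-1}\|\leq\varepsilon r_{l-1}$, then $\chi=\zeta_l-g^{(l-1)}$ satisfies
$$\|\chi-r_l^2\bar X\|\leq C_3r_l+(C_3+1)r_{l-1}\leq Br_l.$$
Stage $l$ consists of the next $\lfloor\chi(o)\rfloor$ excursions, and it succeeds if the event of Lemma~\ref{lem:steer} occurs with $r=r_l$. In that case $\|g^{(l)}-\zeta_l\|\leq\varepsilon r_l$, and we can continue. Let $\Omega$ be the set of paths obtained after $J$ successful stages. They end at a stopping time, so none is a prefix of another. By the strong Markov property, their total $\tilde P$-probability is at least $c_2^J\geq\exp(-CK)$.

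Every $\sigma\in\Omega$ satisfies $\|[\sigma]-f\|\leq(C_3+1)r_*$, which gives (a).

During a stage $l\geq2$, the edge vector stays within $\varepsilon(r_{l-1}+r_l)$ of the segment $[\zeta_{l-1},\zeta_l]$. The moving coordinates of the walk are therefore at least
$$\min(r_{l-1},r_l)-(r_{l-1}+r_l)/3\geq0.$$
The first stage has bounded length, and the non-moving coordinates vary by a bounded amount. This gives (b).

Finally, $[\sigma]-f$ and $\log(\tilde P/P)$ are bounded, so
$$P(\sigma)=\tilde P(\sigma)\exp\big(-\KL(f)+O(1)\big)\qquad(\sigma\in\Omega).$$
By \eqref{eq:pinsker}, $\KL(f)\leq C\|Df\|^2/|f|\leq CK$. This gives (c).\qed

\section{Proof of Theorem~\ref{thm:spectrum}}\label{sec:spectrum}

The two branches of $T$ come from the two non-linear terms of $\Psi$. Suppose the walk can afford a cost of order $K$. A deviation of size $K^\lambda$ then requires a phase of duration $K^{2\lambda-1}$, and a confined phase of duration $K^\lambda$ requires a width $K^{(\lambda-1)/2}$. Condition (ii) says that these successive requirements never exceed the total length $K^\gamma$.

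Clearly (iii) implies (i). We prove the other two implications.

\subsection{The condition is necessary}
Assume (i). By Section~\ref{subsec:end}, $\beta$ is the exponent of Lemma~\ref{lem:beta} for some perfect chain. So $\gamma$ is rational and $\gamma\geq3$. Choose a semialgebraic curve $K\mapsto f(K)\in\cC$ of minimizers for $\Phi(K^\gamma)$. Then $\Psi(f(K))=O(K)$, and the Puiseux expansion reads
$$f(K)=\sum_{\lambda\in\cL}K^\lambda f^\lambda+O(K),$$
where $\cL\subset(1,\gamma]$ is finite, $\gamma\in\cL$, $f^\lambda\in\cE$ and $|f^\gamma|=1$.

Define the \emph{degree} of a linear map $\varphi$ on $\cE$ as the largest $\lambda\in\cL$ with $\varphi(f^\lambda)\neq0$, or $1$ if there is none. For $E_j\neq\emptyset$ and $a\in\mathcal A_j$, let $\delta_j$, $\tau_j$ and $\nu_{j,a}$ be the degrees of $f\mapsto Df_j$, $f\mapsto|f_j|$ and $f\mapsto\sclr a{u_j(f)}$. The bound $\Psi(f(K))=O(K)$ shows that $\ell$ has degree $1$ and that
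\begin{equation}\label{eq:degrees}
\delta_j\leq(1+\tau_j)/2,\qquad\tau_j\leq1+2\nu_{j,a}.
\end{equation}

\begin{lemma}\label{lem:move}
Let $\psi:\cL\cup\{1\}\to[1,\infty)$ be strictly increasing, with $\psi(1)=1$. If the inequalities \eqref{eq:degrees} remain true when $\psi$ is applied to all degrees, then $\psi(\gamma)\leq\gamma$.
\end{lemma}

\begin{proof}
Put $\tilde f=Kh+\sum_{\lambda\in\cL}K^{\psi(\lambda)}f^\lambda$. Let $\varphi$ be a linear form that is non-negative on $\cC$, and let $\lambda$ be its degree. If $\lambda>1$, then $\varphi(f^\lambda)>0$ and $\varphi(\tilde f)\sim\varphi(f^\lambda)K^{\psi(\lambda)}$. If $\lambda=1$, then $\varphi(\tilde f)=K\varphi(h)\geq0$. Since $\cC$ is polyhedral, $\tilde f\in\cC$ for large $K$. Using also $|h_j|>0$ and \eqref{eq:trap}, we get
$$|\tilde f|\asymp K^{\psi(\gamma)},\qquad|\tilde f_j|\asymp K^{\psi(\tau_j)},\qquad\sclr a{u_j(\tilde f)}\asymp K^{\psi(\nu_{j,a})}.$$
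Moreover $\|D\tilde f_j\|=O(K^{\psi(\delta_j)})$ and $\ell(\tilde f)=K\ell(h)$. The hypothesis now gives $\Psi(\tilde f)=O(K)$. By Lemma~\ref{lem:beta}, $K^{\beta\psi(\gamma)}=O(K)$.
\end{proof}

On the finite set $\cL\cup\{1\}$, draw an arrow $\lambda\to\lambda'$ whenever $\lambda'=2\lambda-1$ or $\lambda'=(\lambda-1)/2$. There is a loop at $1$. We claim that an infinite path starts at $\gamma$.

Suppose not. Then the set $\mathcal R$ of points reachable from $\gamma$ contains no cycle, and in particular $1\notin\mathcal R$. For $\lambda\in\mathcal R$, let $N(\lambda)$ be the length of the longest path from $\lambda$. Put $\psi(\lambda)=\lambda+\varepsilon2^{-N(\lambda)}$ on $\mathcal R$, and $\psi(\lambda)=\lambda$ elsewhere. For small $\varepsilon>0$, the map $\psi$ is strictly increasing and preserves the strict inequalities among \eqref{eq:degrees}.

An equality in \eqref{eq:degrees} has the form $\lambda=(1+\lambda')/2$ or $\lambda=1+2\lambda'$, so it gives an arrow $\lambda\to\lambda'$. If $\lambda\notin\mathcal R$, then $\psi$ leaves the left side unchanged and does not decrease the right side. If $\lambda\in\mathcal R$, then $\lambda'\in\mathcal R$ and $N(\lambda')<N(\lambda)$, so $\lambda'$ increases at least twice as much as $\lambda$. In both cases the inequality is preserved. Since $\psi(\gamma)>\gamma$, this contradicts Lemma~\ref{lem:move}, and the claim follows.

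If $\gamma\geq5$, then $T$ maps $[1,\gamma]$ into itself and (ii) holds. If $\gamma<5$, every arrow is of the form $\lambda\to T\lambda$, because $(\lambda-1)/2<1$ for $\lambda<3$ and $2\lambda-1>\gamma$ for $\lambda\geq3$. The infinite path is then the orbit of $\gamma$, which therefore stays in $[1,\gamma]$. This proves (ii).

\subsection{Programs}
A \emph{program} is a finite sequence of phases, each with a finite set of weighted moves in $\{-1,0,1\}^d$. An \emph{execution} starts at the origin in the first phase and stays in $Q$. At each step it either makes a move of the current phase, or passes to the next phase with weight $1$ and no displacement.

As in Example~\ref{ex:third}, a program can be encoded by a step set. Give phase $l$ two new coordinates, with basis vectors $\be_{l,0}$ and $\be_{l,1}$. Replace a move $s$ of this phase by the two steps $s\pm(\be_{l,1}-\be_{l,0})$, and the passage to the next phase by the two steps $\be_{l+1,0}-\be_{l,0}$ and $\be_{l+1,0}-\be_{l,1}$. Start at $\be_{1,0}$. The new coordinates always hold a single token. So executions correspond bijectively to walks in the orthant, with the same lengths and weights.

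If the weights are rational, we multiply them by a common denominator. We then replace each step $s$ of weight $w$ by the $w$ steps $s+\be'_1,\dots,s+\be'_w$ of weight $1$, where the $\be'_i$ are basis vectors of further new coordinates. Finally we normalize. These operations only multiply the total weight at time $n$ by the $n$th power of a constant. To prove (iii), it thus suffices to find a program with rational weights for which the total weight $Z_n$ of the executions of length $n$ has type $(1,\beta)$.

\subsection{The condition is sufficient}
Assume (ii). By Example~\ref{ex:binary}, the orbit $\cO=\{T^m\gamma:m\geq0\}$ is finite. Its largest element is $\gamma$.

\subsubsection*{The program}
We use three coordinates $\mathsf a_\lambda,\mathsf b_\lambda,\mathsf c_\lambda$ for each $\lambda\in\cO$. The program begins with one \emph{loading phase} for each $\lambda$, which has a single move. Let $t_\lambda$ be the number of times this move is made, and put $t'_\lambda=t_{T\lambda}$ for $\lambda>1$ and $t'_1=0$. The moves are chosen so that loading results in
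$$(\mathsf a_\lambda,\mathsf b_\lambda,\mathsf c_\lambda)=\begin{cases}(t_\lambda+t'_\lambda,\ t'_\lambda,\ 0)&\text{if }\lambda<3,\\(t_\lambda,\ t'_\lambda,\ 0)&\text{if }\lambda\geq3.\end{cases}$$
Their entries are $0$ or $1$, since $T\lambda\neq\lambda$ for $\lambda>1$. Call \emph{debt} the sum of all the $\mathsf a_\lambda$ and of the $\mathsf b_\lambda$ with $\lambda<3$. A loading move that raises the debt by $i$ has weight $2^{-i}$.

Next comes one \emph{test phase} for each $\lambda$, with two moves of weight $1$. If $\lambda<3$, one move decreases $\mathsf a_\lambda$ by $1$ and the other decreases $\mathsf b_\lambda$ by $1$. If $\lambda\geq3$, both moves decrease $\mathsf a_\lambda$ by $1$, and they transfer one unit between $\mathsf b_\lambda$ and $\mathsf c_\lambda$ in opposite directions.

Each test move lowers the debt by $1$. So an execution with $N$ test moves and final debt $R$ has weight $2^{-N-R}$.

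\subsubsection*{Upper bound}
Group the executions of length $n$ according to their final phase and the number of times each move is made. There are at most $n^C$ groups. A group has total weight $2^{-R}\prod_\lambda p_\lambda$, where $p_\lambda$ is the probability that fair choices between the two moves of test $\lambda$ have the prescribed counts and stay in the orthant.

Suppose this weight is at least $\exp(-K)$, with $K\geq1$. Then $R\leq2K$, and $p_\lambda\geq\exp(-K)$ for every $\lambda$. If $\lambda<3$, the counts of the two moves differ by at least $t_\lambda-R$ and add up to at most $t_\lambda+2t'_\lambda$. Hoeffding's inequality gives
$$(t_\lambda-R)_+^2\leq2K(t_\lambda+2t'_\lambda),\qquad\text{hence}\qquad t_\lambda\leq C\big(K+\sqrt{Kt'_\lambda}\,\big).$$
If $\lambda\geq3$, the test has at least $t_\lambda-R$ moves, during which $\mathsf c_\lambda$ stays in $[0,t'_\lambda]$. By \eqref{eq:strip},
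$$t_\lambda\leq CK(t'_\lambda+2)^2.$$
In terms of $\xi_\lambda=K^{-\lambda}\max(t_\lambda,K)$, these inequalities give
\begin{equation}\label{eq:cycle}
\xi_\lambda\leq C\,\xi_{T\lambda}^{\,\theta_\lambda},\qquad\text{where }\theta_\lambda=\begin{cases}1/2&\text{if }\lambda<3,\\2&\text{if }\lambda\geq3.\end{cases}
\end{equation}
The orbit $\cO$ ends in a cycle. Let $\theta$ be the product of the $\theta_\lambda$ along it. If the cycle is $\{1\}$, then $\theta=1/2$. Otherwise it contains a point $\geq3$. We always have $\lambda-1\geq\theta_\lambda(T\lambda-1)$, with strict inequality for $\lambda\geq3$, and multiplying along the cycle gives $\theta<1$ in this case too.

By \eqref{eq:cycle}, $\xi_\lambda\leq C\xi_\lambda^\theta$ on the cycle, so $\xi_\lambda\leq C$ there. By \eqref{eq:cycle} again, $\xi_\lambda\leq C$ on all of $\cO$. The number of test moves is at most the debt created, so
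$$n\leq C\Big(1+\sum_\lambda t_\lambda\Big)\leq CK^\gamma.$$
This is false for $K=cn^\beta$ with $c$ small. Hence $Z_n\leq n^C\exp(-cn^\beta)$ for large $n$.

\subsubsection*{Lower bound}
For an integer $K\geq2$, take $t_\lambda=\lceil K^\lambda\rceil$ and consider the executions that end in the last phase with no debt. They have a common length $n(K)\asymp K^\gamma$, and their total weight is a product over the tests. A test with $\lambda<3$ contributes
$$\binom{t_\lambda+2t'_\lambda}{t'_\lambda}2^{-t_\lambda-2t'_\lambda}\geq\frac1{t_\lambda+2t'_\lambda+1}\exp\Big(-\frac{t_\lambda^2}{t_\lambda+2t'_\lambda}\Big)\geq\exp(-CK),$$
by the usual entropy bound for binomial coefficients and because $T\lambda=2\lambda-1$. A test with $\lambda\geq3$ contributes $q(t_\lambda,t'_\lambda)\geq\exp(-CK)$, by \eqref{eq:strip} and because $2T\lambda=\lambda-1$.

Thus $(Z_n)$ has type $(1,\beta)$ along the integers $n(K)$. By Theorem~\ref{thm:main} it has one type along all integers, which must be this one. This proves (iii), and Theorem~\ref{thm:spectrum}.\qed

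\appendix
\section{Pumping in a perfect chain}

The following lemma is a version of the iteration argument of Lambert \cite{La}. We give the proof because we need the linear dependence on $M$.

We keep the notation of Section~\ref{subsec:tilt}. By \eqref{eq:h} and Euler's lemma, there is a closed path $\vartheta_j$ at $o_j$ with $[\pi_j]+[\vartheta_j]+[\pi_j']=h_j$. Let $M_0$ bound $\|\Delta\sigma\|$ over all prefixes $\sigma$ of the paths $\pi_j$, $\vartheta_j$ and $\pi_j'$.

\begin{lemma}\label{lem:pump}
Let $M\geq M_0$ be an integer, and let $\omega$ be a route with consistent edge vector $g$. Assume that all $c_j(g)$ and $c_j'(g)$ lie in $Q$, and that the walk of $\omega$ has all coordinates $\geq-M$. Then the paths
$$\pi_j^M\,\vartheta_j^M\,\omega_j\,(\pi_j')^M,\qquad0\leq j\leq k,$$
form an accepted route.
\end{lemma}

\begin{proof}
The new edge vector $g+Mh$ is consistent. Fix $j$. The coordinates outside $F_j$ agree with those of the current vertex of $G_j$, so they stay non-negative. For the coordinates in $F_j$, put
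$$v=u_j(h)+\Delta\pi_j,\qquad v'=u_{j+1}(h)-\Delta\pi_j'.$$
Both vectors are at least $1$ on $F_j$ by \eqref{eq:h}. The four parts of the path join the successive points
\begin{gather*}
c_j(g)+Mu_j(h),\qquad c_j(g)+Mv,\qquad c_j(g)+Mv',\\
c_j'(g)+Mv',\qquad c_j'(g)+Mu_{j+1}(h).
\end{gather*}
When a closed path is repeated, the positions between repetitions form an arithmetic progression. Hence a coordinate that is at least $M$ at both ends of $\pi_j^M$, $\vartheta_j^M$ or $(\pi_j')^M$ stays at least $M-M_0\geq0$ throughout. This covers the coordinates of $I_j$ during $\pi_j^M$, those of $F_j$ during $\vartheta_j^M$, and those of $I_{j+1}$ during $(\pi_j')^M$.

A coordinate of $F_j\setminus I_j$ starts at its value in $b_j$. By (P3), each repetition of $\pi_j$ keeps it non-negative and raises it. The same argument, read backwards, applies to $F_j\setminus I_{j+1}$ during $(\pi_j')^M$. Finally, during $\omega_j$ the new walk is the old one shifted by $Mv'$, so it is non-negative on $F_j$.
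\end{proof}

\end{document}
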